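\documentclass[11pt,twocolumn]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}
\newcommand{\E}{\mathop{\rm E}\nolimits}

\begin{document}
\title{Approximating Centrality with a Random Pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein and Wang showed that $O(\epsilon^{-2}\log n)$ shortest-path
searches suffice to estimate the inverse centrality of every vertex of
a weighted graph to within $\epsilon$ times the diameter. We give a
short proof that needs only the variance of an average and a median.
The idea is to measure the sampling error at one random vertex and
subtract it everywhere. The same few lines give a $(1+\epsilon)$-approximation on all connected undirected graphs, with
no small world assumption.
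\end{abstract}

\section{Introduction}
A member of a social network is well placed if the other members are,
on average, nearby. {\em Closeness centrality}
\cite{Bavelas50,Beauchamp65} makes this precise by assigning to each
vertex $u$ of an $n$-vertex graph the value
$$c_u=\frac{n-1}{\sum_v d(v,u)},$$
where $d$ is shortest-path distance. One single-source shortest-paths
(SSSP) computation, taking time $O(n\log n+m)$ on a graph with $m$
edges \cite{FT87}, determines one of these values. Finding all of them
in this way is too slow for large networks.

Eppstein and Wang \cite{EW04} proved that time
$O(\frac{\log n}{\epsilon^2}(n\log n+m))$ suffices to estimate every
$1/c_u$ to within $\epsilon\Delta$ with probability $1-1/n$, where
$\Delta$ is the diameter. In small world networks, where
$1/c_u=\Omega(\Delta)$, this is a relative error of $O(\epsilon)$.
They average the distances from a random sample and apply Hoeffding's
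inequality \cite{Hoeffding63}, whose usual proof bounds an exponential
moment by convexity and calculus and then optimizes a parameter. Mulzer
\cite{Mulzer18} surveys other proofs of such bounds, and Kuszmaul
\cite{Kuszmaul25} gives one that starts from Chebyshev's inequality and
proceeds through stopping times and sums of geometric variables.

Later work removed the small world assumption at the price of a longer
analysis. Cohen et al.\ \cite{CDPW14} use $O(\epsilon^{-3}\log n)$
searches. They sample the vertices near a {\em pivot}, and use the
pivot's own distances for the far ones. Chechik, Cohen, and Kaplan
\cite{CCK15} use $O(\epsilon^{-2}\log n)$ searches, by constructing a
weighted sample that suits all vertices at once and applying a
Chernoff--Hoeffding bound. They also discuss a uniform sampling
approach based on Indyk's work on the 1-median \cite{Indyk99}.

In this paper we prove the theorem of Eppstein and Wang, in the
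stronger relative form of \cite{CCK15}, without exponential moments,
sampling weights, or a division into near and far vertices. With a
uniformly random pivot, the error is controlled by the expected
distance to the pivot, and this is exactly the quantity being
estimated. Section~2 is the whole proof. Section~3 is a supplement,
showing that the same tools justify the unmodified estimator
of~\cite{EW04}.

The bounds themselves are not new, and neither are the ingredients.
Pivots come from \cite{CDPW14}, and subtracting a known error is the
method of control variates. Bounding sampled differences of distances
by the triangle inequality underlies Indyk's algorithm
\cite{Indyk99,Thorup05}, and cost differences also drive recent work on
coresets \cite{CK26}. Taking a median of repeated trials is standard
\cite{JVV86,AMS99}. What we contribute is Lemma~\ref{lem:pivot} and the
shuffling argument of Section~3, which we have not seen elsewhere. Our
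constant factors are worse than those given by Hoeffding's inequality,
and a reader who takes that inequality for granted will not find
Section~3 shorter than the calculation in \cite{EW04}.

\section{The Algorithm}

Let the graph be connected and undirected, with positive edge lengths
and $n\ge2$, and let $0<\epsilon\le1$. Write $\mu_u=1/c_u$, and note
that $\mu_u\le\Delta$. It is convenient to rescale distances to
$D=\frac{n}{n-1}\,d$. Then $D$ is still a metric, and for a uniformly
random vertex $v$,
\begin{equation}\label{eq:mean}
\E D(v,u)=\mu_u .
\end{equation}

\noindent{\bf Algorithm PIVOT:}
\begin{enumerate}
\item Let $b=\lceil 64/\epsilon^2\rceil$, and let $t$ be the least odd
integer with $t\ge4\log_2 n$.
\item In each of $t$ independent rounds, draw vertices
$w,v_1,\ldots,v_b$ independently and uniformly, and run SSSP from each.
This gives $\mu_w$ exactly. For every vertex $u$, record
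$$X_u=\mu_w+\frac1b\sum_{i=1}^b\bigl(D(v_i,u)-D(v_i,w)\bigr).$$
\item For every $u$, output the median $\hat\mu_u$ of its $t$ recorded
values.
\end{enumerate}

Thus $X_u$ is the sample average at $u$, minus the error that the same
sample makes at the pivot~$w$.

\begin{lemma}\label{lem:pivot}
$\E|X_u-\mu_u|\le\mu_u/\sqrt b$.
\end{lemma}

\begin{proof}
Fix $w$. The $b$ terms of the sum are independent, have mean
$\mu_u-\mu_w$, and by the triangle inequality have absolute value at
most $D(w,u)$. So $X_u$ has mean $\mu_u$ and standard deviation at most
$D(w,u)/\sqrt b$. The expected absolute deviation is at most the
standard deviation. Now average over $w$, using (\ref{eq:mean}).
\end{proof}

\begin{lemma}[The median trick]\label{lem:median}
If each of $t$ independent values lies outside an interval with
probability at most $p$, then their median does so with probability at
most $(4p)^{t/2}$.
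\end{lemma}

\begin{proof}
If the median is outside, so are more than $t/2$ of the values. There
are at most $2^t$ sets of more than $t/2$ indices, and the values in
any one set are all outside with probability at most $p^{t/2}$.
\end{proof}

\begin{theorem}\label{thm:main}
PIVOT takes time $O(\frac{\log n}{\epsilon^2}(n\log n+m))$. With
probability at least $1-1/n$, every vertex $u$ satisfies
$$|\hat\mu_u-1/c_u|\le\epsilon/c_u\le\epsilon\Delta.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pivot} and Markov's inequality, a round has
$|X_u-\mu_u|>\epsilon\mu_u$ with probability at most
$1/(\epsilon\sqrt b)\le1/8$. By Lemma~\ref{lem:median}, the median has
such an error with probability at most $2^{-t/2}\le1/n^2$. Sum over the
$n$ vertices.

The time is dominated by the $t(b+1)=O(\epsilon^{-2}\log n)$ searches,
since the sums take time $O(nbt)$ and the medians take time $O(nt)$ by
linear-time selection \cite{BFPRT73}.
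\end{proof}

On unweighted graphs, breadth-first search reduces the time to
$O(\epsilon^{-2}m\log n)$. If PIVOT is run with $\epsilon/2$ in place
of $\epsilon$, then with the same probability every $1/\hat\mu_u$ is
within a factor $1+\epsilon$ of $c_u$, whatever the diameter.

\section{The Uncorrected Average}

Algorithm RAND of \cite{EW04} draws $v_1,\ldots,v_k$ independently and
uniformly, runs SSSP from each, and sets
$$1/\hat c_u=\frac1k\sum_{i=1}^k D(v_i,u).$$
To analyze it we again take a median, but only in the proof. A median
of block averages is very likely to be near the true mean, and for
every sample it is fairly likely to be near the sample mean. So the two
means are rarely far apart. This way of transferring a bound is
borrowed from symmetrization arguments \cite{VC71}.

\begin{theorem}\label{thm:rand}
Let $b$ and $t$ be as in PIVOT, so that
$bt=\Theta(\epsilon^{-2}\log n)$, and let $k\ge bt$. With probability
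at least $1-1/n$, every vertex $u$ satisfies
$|1/\hat c_u-1/c_u|\le\epsilon\Delta$.
\end{theorem}

\begin{proof}
Fix $u$. Let $x_i=D(v_i,u)$, let $\bar x=1/\hat c_u$ be their average,
and let $\xi=\epsilon\Delta/2$. Shuffle the $x_i$ uniformly at random,
cut the first $bt$ of them into $t$ blocks of length $b$, and let $M$
be the median of the block averages. Since $0\le x_i\le2\Delta$, any
distribution on such values has variance at most $\Delta^2$.

The shuffled values are still independent samples. So the block
averages are independent, with mean $\mu_u$ and variance at most
$\Delta^2/b\le\xi^2/16$. Chebyshev's inequality and
Lemma~\ref{lem:median} give
\begin{equation}\label{eq:true}
\Pr\{|M-\mu_u|>\xi\}\le2^{-t}.
\end{equation}

Now fix $x_1,\ldots,x_k$, leaving only the shuffle random. Each entry
of a block has mean $\bar x$, and two different entries have
nonpositive covariance, because
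$$\sum_{i\ne j}(x_i-\bar x)(x_j-\bar x)=-\sum_i(x_i-\bar x)^2.$$
So each block average again has variance at most $\Delta^2/b$, and is
farther than $\xi$ from $\bar x$ with probability at most $1/16$. By
Markov's inequality, this happens to half or more of the blocks with
probability at most $1/8$. Hence
\begin{equation}\label{eq:sample}
\Pr\{|M-\bar x|\le\xi\mid x_1,\ldots,x_k\}\ge7/8.
\end{equation}

If $|\bar x-\mu_u|>2\xi$ and $|M-\bar x|\le\xi$, then $|M-\mu_u|>\xi$.
Therefore (\ref{eq:true}) and (\ref{eq:sample}) give
$$\Pr\{|\bar x-\mu_u|>\epsilon\Delta\}\le\tfrac87\,2^{-t}\le1/n^2,$$
and we sum over $u$ as before.
\end{proof}

With $k=bt$, RAND has the same time bounds as PIVOT. The proof of
Theorem~\ref{thm:rand} does not use the symmetry of $d$, so it also
covers strongly connected directed graphs.

\end{document}
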